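\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\imT}{im_T}
\renewcommand{\div}{\operatorname{div}}

\title{The maximal load for round cavities in nonlinearly elastic solids, and the energy beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
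We consider a planar incompressible body in which $n$ holes of radius $\eps$ are forced to open into cavities of areas $v_1,\dots,v_n$. For every load we prove that the least Dirichlet energy is $\Lambda|\log\eps|$ to leading order, where $4\pi\Lambda$ is the infimum of the sum of the squared perimeters of disjoint Jordan domains with these areas inside the deformed boundary. The cavities of the minimizers become circular as $\eps\to0$ if and only if disks of areas $v_i$ fit inside that boundary, tangencies being allowed. The cavitation sites play no role. We also find the order of the next term in the energy. It is bounded if the disks fit without touching, and of order $|\log\eps|^{1/2}$ if they do not fit. At the critical load in between it is of order $|\log\eps|^{1/5}$, under a nondegeneracy condition that always holds when the deformed boundary is a circle. A theorem of Ca\~nulef-Aguilar \& Henao covers the first regime for a radially stretched disk. We show that its conclusion fails in the other two.
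\end{abstract}

\section{Introduction}

\subsection{Cavitation and the packing of disks}

A rubber-like solid that is pulled hard enough in all directions opens holes in its interior. The study of this phenomenon goes back to the experiments of Gent \& Lindley \cite{GL59} and to the radial solutions of Ball \cite{Bal82}. M\"uller \& Spector \cite{MS95} developed a variational theory free of symmetry assumptions. Sivaloganathan \& Spector \cite{SS10} and Henao \& Serfaty \cite{HS13} used the isoperimetric inequality to explain why round cavities are favoured.

We work in the planar model of \cite{HS13}. Disks of radius $\eps$ centered at $a_1,\dots,a_n$ are removed from a body $\Omega$. What remains is deformed incompressibly and invertibly, so that $\partial\Omega$ goes to the boundary of a larger domain $D$ and the $i$-th hole gains the area $v_i$. Let $m_\eps$ be the least value of $\frac12\int|Du|^2$, and let $V=\sum v_i$. By \cite{HS13}, $m_\eps\ge V|\log\eps|-C$.

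Ca\~nulef-Aguilar \& Henao \cite{CH19} (see also the thesis \cite{Can17}) asked how large the load can be if all cavities are to stay round. They took $\Omega$ to be a disk, with $u(x)=\lambda x$ on its boundary, and assumed that the configuration is \emph{attainable} by an evolution of disjoint circular cavities issuing from the $a_i$. They proved that then $m_\eps\le V|\log\eps|+C$. They deduced that the minimizers converge weakly in $H^1_{\rm loc}$ away from the $a_i$, along a subsequence, to a map with round cavities \cite[Main Theorems 6.2 and 7.1]{CH19}.

Attainability turns out to mean that closed disks of areas $v_i$ can be placed in $D$ without touching each other or $\partial D$ (Lemma \ref{le:attainable}). We call such a load \emph{subcritical}. The load is \emph{critical} if the disks fit only when tangencies are allowed, and \emph{supercritical} if they do not fit. Critical loads are not treated in \cite{CH19}. For supercritical loads, the distortion estimates of \cite{HS13,CH19} show that the coefficient of $|\log\eps|$ exceeds $V$, but they do not identify it.

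\subsection{Three energy regimes}

We treat all loads, for arbitrary smooth simply connected $\Omega$ and $D$. Write
\[
m_\eps=\Lambda|\log\eps|+W_\eps,\qquad \Lambda:=\inf\sum_{i=1}^n\frac{P(E_i)^2}{4\pi},
\]
where $P$ is the perimeter and the infimum runs over smooth Jordan domains of areas $v_i$ with disjoint closures in $D$. Main Theorems \ref{th:energy} and \ref{th:shape} give the following picture as $\eps\to0$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c}
load & $\Lambda$ & $W_\eps$ & cavities & minimizers in $H^1_{\rm loc}$\\ \hline
subcritical & $=V$ & converges & round & bounded\\
critical & $=V$ & $\asymp|\log\eps|^{1/5}$ & round & unbounded\\
supercritical & $>V$ & $\asymp|\log\eps|^{1/2}$ & not all round & unbounded
\end{tabular}
\end{center}
Only the upper bound $|\log\eps|^{1/5}$ needs a further hypothesis, namely that in some packing no disk osculates $\partial D$. This is automatic when $D$ is a disk, and it cannot be dropped in general.

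Thus \emph{the cavities are round exactly as long as round cavities fit, wherever the cavitation sites are}. Moreover, \emph{the hypothesis of \cite[Main Theorem 7.1]{CH19} is necessary for its conclusion}. When only lower bounds on the areas are prescribed, as in \cite[Main Theorem 7.2]{CH19}, we again find the exact set of loads that give round cavities (Main Theorem \ref{th:free}). We do not determine the constants in front of the two fractional powers, and we do not treat three dimensions.

\subsection{Thin ligaments and the method of Moser}

The two exponents have a simple heuristic explanation. Cavities that would like to touch must be kept apart by a ligament of material, of thickness $\delta$ say. At a critical load the ligament lies between two nearly tangent circles. It costs $\delta^{-1/2}$, like the capacity of two nearly touching conductors \cite{Kel63}, and denting the disks to make room for it costs $\delta^2|\log\eps|$. At a supercritical load the contact takes place along arcs, and the two costs become $\delta^{-1}$ and $\delta|\log\eps|$. It remains to optimize in $\delta$.

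For the lower bounds (Section \ref{se:lower}) we start from the estimate on circles of \cite{HS13}. We then use that \emph{an admissible deformation has an inverse with the same Dirichlet energy}. This lets us charge a fixed amount of energy to every small disk that reaches across a ligament. To count such disks in the supercritical case we need some regularity of nearly optimal shapes, which we obtain from the curve shortening flow (Section \ref{se:regularity}).

For the upper bounds (Section \ref{se:upper}) we blow up each $a_i$ to a circle. Moser's theorem on volume forms then opens cavities of any smooth shape, and no elliptic estimates on moving domains are needed. The main difficulty is to keep track of the energy when the ligaments become thin. We do so by \emph{solving a prescribed Jacobian equation with Lipschitz bounds that do not depend on the infimum of the datum}. (For existence results with data that are not positive, see \cite{CDK09}.)

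\section{Notation and preliminaries}

\subsection{General notation}

Throughout, $\Omega,D\subset\R^2$ are bounded simply connected $C^\infty$ domains, and $g:\partial\Omega\to\partial D$ is a smooth orientation-preserving diffeomorphism. The points $a_1,\dots,a_n\in\Omega$ are distinct, and $v_1,\dots,v_n>0$ satisfy $V:=\sum v_i=|D|-|\Omega|$. We set $r_i:=\sqrt{v_i/\pi}$. We fix $R<1$ such that the disks $\overline B_{3R}(a_i)$ are disjoint and contained in $\Omega$. For $0<\eps<R^2$ we put
\[
\Omega_\eps:=\Omega\setminus\textstyle\bigcup_i\overline B_\eps(a_i),\qquad L:=|\log\eps|.
\]
The letters $c,C$ denote positive constants that may depend on the data but not on the small parameters. We write $a\asymp b$ when $cb\le a\le Cb$.

Closed curves are parametrized by $\theta\in\R/2\pi\mathbb Z$, counterclockwise if they are simple. We write $s$ for arclength, $\nu$ for the outer normal, and $H=d^2\gamma/ds^2$ for the curvature vector. We set
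\[
Q(\gamma):=\frac12\int_0^{2\pi}|\gamma'|^2\,d\theta .
\]
This equals $P^2/4\pi$ if $\gamma$ has constant speed and length $P$.

\subsection{Topological image and admissible deformations}

For a disk $B$ such that $u|_{\partial B}\in H^1$, let $\imT(u,B):=\{z:\deg(u,\partial B,z)\neq0\}$. The map $u$ satisfies \emph{condition INV} \cite{MS95} if, for every center and almost every admissible radius, it sends almost every point of $B$ into $\imT(u,B)$ and almost every point outside $B$ into the complement of $\imT(u,B)$. The $i$-th \emph{cavity} $K_i(u)=\imT(u,B_\eps(a_i))$ is the intersection of the sets $\imT(u,B_r(a_i))$ with $r>\eps$.

As in \cite{CH19}, $\cA_\eps=\cA_\eps(v)$ is the class of maps $u\in H^1(\Omega_\eps;\R^2)$ such that
\begin{equation}\label{eq:adm}
u\text{ satisfies INV},\qquad u=g\text{ on }\partial\Omega,\qquad \det Du=1\text{ a.e.},
\end{equation}
and $|K_i(u)|=v_i+\pi\eps^2$ for all $i$. We set
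\[
\cE_\eps(u):=\frac12\int_{\Omega_\eps}|Du|^2\,dx,\qquad m_\eps:=\inf_{\cA_\eps}\cE_\eps .
\]

\subsection{Results from the literature}

\begin{enumerate}[(R1)]
\item Let $u$ be an $H^1$ map on a planar domain, with $\det Du>0$ a.e.\ and $|Du|^2/\det Du\in L^1$. Then $u$ is continuous and sends null sets to null sets \cite{HK14}, and it is open \cite{IS93}. If it is also injective, then $u^{-1}\in H^1_{\rm loc}$ and $D(u^{-1})=(Du)^{-1}\circ u^{-1}$ a.e.\ \cite{HK06}.

\item The inradius $r$ of a Jordan domain $E$ with rectifiable boundary satisfies Bonnesen's inequality $(P-2\pi r)^2\le P^2-4\pi|E|$ \cite{Oss79}. In particular, if $P^2/4\pi\le|E|+\eta$, then $r\ge\sqrt{|E|/\pi}-\sqrt\eta$.

\item If $f$ maps the unit disk conformally onto such a domain $E$, the curves $f(\partial B_t(0))$, $t<1$, have length at most $P(E)$ \cite[Ch.~6]{Pom92}. Hence $E$ contains smooth Jordan domains of any smaller area whose perimeter is at most $P(E)$.

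\item Let two smooth positive area forms on a compact connected oriented surface have the same integral. Then one is the pull-back of the other under a diffeomorphism that is the identity on the boundary \cite{Mos65,Ban74,DM90}.

\item Under the curve shortening flow, a smooth Jordan curve stays smooth and embedded until the enclosed area, which decreases at rate $2\pi$, vanishes \cite{GH86,Gra87}. By the maximum principle, disjoint curves stay disjoint, and a curve contained in an open disk stays in it.
\end{enumerate}

\section{Cavity configurations}

\begin{defin}
A \emph{packing} is a family of disjoint open disks of radii $r_1,\dots,r_n$ contained in $D$. It is \emph{strict} if the closed disks are disjoint and contained in $D$. It is \emph{nondegenerate} if, wherever one of its circles touches $\partial D$, the two curves have different curvatures. The load is \emph{subcritical} if a strict packing exists, \emph{critical} if packings exist but none is strict, and \emph{supercritical} if no packing exists.
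\end{defin}

If $D$ is a disk, every packing is nondegenerate, because $v_i<|D|$.

\begin{defin}
A \emph{cluster} $E=(E_1,\dots,E_n)$ is a family of Jordan domains with rectifiable boundaries whose closures are disjoint and contained in $D$. We put $E_0:=\R^2\setminus\overline D$ and
\[
F(E):=\sum_{i=1}^n\frac{P(E_i)^2}{4\pi},\qquad
\Lambda:=\inf\{F(E):E\text{ is a smooth cluster with areas }v_i\}.
\]
\end{defin}

Such clusters exist because $V<|D|$. The isoperimetric inequality gives $\Lambda\ge V$. Part (a) of the next lemma is Almgren's volume-fixing argument (see \cite{Mag12}).

\begin{lem}\label{le:fix}
\begin{enumerate}[(a)]
\item Let $E_1^\infty,\dots,E_n^\infty\subset D$ be disjoint sets of areas $v_i$. If the sets $E_i\subset D$ are close enough to them in measure, there is a diffeomorphism $\Phi$, equal to the identity outside a compact subset of $D$, such that $|\Phi(E_i)|=v_i$ and $\|\Phi-\id\|_{C^3}\le C\sum_i\big||E_i|-v_i\big|$.
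\item Every cluster $E$ satisfies
\begin{equation}\label{eq:lip}
F(E)\ge\Lambda-C\sum_i\big||E_i|-v_i\big|.
\end{equation}
\item $\Lambda=V$ if and only if a packing exists.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The functionals $\xi\mapsto\int_{E_i^\infty}\div\xi$ on $C_c^\infty(D;\R^2)$ are linearly independent. Indeed, if a combination of the $1_{E_i^\infty}$ has zero gradient in $D$, it is constant, and the constant is zero since $V<|D|$. Choose $\xi_j$ with $\int_{E_i^\infty}\div\xi_j=\delta_{ij}$, and let $\Phi=\id+\sum t_j\xi_j$. For small $t$ the map $t\mapsto(|\Phi(E_i)|)_i$ is quadratic with bounded coefficients, and its derivative at $0$ is close to the identity. The inverse function theorem gives the claim.

(b) By (R3) it suffices to consider smooth clusters. Suppose that \eqref{eq:lip} fails for $E^k$ with $C=k$. Then the perimeters are bounded and the areas tend to $v_i$, so a subsequence converges in measure. For large $k$, part (a) gives a smooth cluster with areas $v_i$ and $F<\Lambda$, which is absurd.

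(c) Given a packing, shrink its disks slightly and use (b). Conversely, if $\Lambda=V$, then by (R2) the sets of a minimizing sequence contain disks of radii $r_i-o(1)$. A subsequence of these converges to a packing.
\end{proof}

\subsection*{Examples}

Consider the setting of \cite{CH19}:
\begin{equation}\label{eq:radial}
\Omega=B_{R_0}(0),\qquad g(x)=\lambda x,\qquad V=(\lambda^2-1)\pi R_0^2 .
\end{equation}
There a configuration is called attainable if there are disjoint closed disks $\overline B_{L_i(t)}(z_i(t))\subset B_{tR_0}(0)$, $1\le t\le\lambda$, with $z_i$ and $L_i^2$ of class $C^1$, such that $z_i(1)=a_i$, $L_i(\lambda)=r_i$ and $\sum L_i(t)^2=(t^2-1)R_0^2$.

\begin{lem}\label{le:attainable}
In the setting \eqref{eq:radial}, a configuration is attainable if and only if the load is subcritical.
\end{lem}

\begin{proof}
At $t=\lambda$ an evolution gives a strict packing. Conversely, let $\zeta_i$ be the centers of a strict packing, and put $L_i(t)^2=r_i^2(t^2-1)/(\lambda^2-1)$. The rescaled radii $L_i(t)/t$ increase from $0$ to $r_i/\lambda$. Move the points $a_i$ smoothly to the points $\zeta_i/\lambda$ within $\Omega$, without collisions. Let $c_i(t)$ perform this motion during a sufficiently short initial interval and stay constant afterwards. Then $z_i(t)=tc_i(t)$ has the required properties.
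\end{proof}

For two cavities in the setting \eqref{eq:radial}, a packing exists exactly when $r_1+r_2\le\lambda R_0$. This is the condition $2\sqrt{v_1v_2}\le\pi R_0^2$ noted in \cite{HS13,CH19}, and the load is critical when equality holds.

For $n\ge2$ equal cavities, let $\sigma_n$ be the largest density of a packing of $n$ equal disks in a disk. Since $V/|D|=1-\lambda^{-2}$, the load is subcritical, critical or supercritical according as $\lambda$ is smaller than, equal to or larger than
\begin{equation}\label{eq:equal}
\lambda_n:=(1-\sigma_n)^{-1/2}.
\end{equation}

\section{Regularity of nearly optimal clusters}\label{se:regularity}

\subsection{Smoothing}

\begin{lem}\label{le:smooth}
Let $E$ be a smooth cluster with areas $v_i$ and $F(E)\le\Lambda+\eta$, where $0<\eta\le c$. Then there is a smooth cluster $\tilde E$ such that $|F(\tilde E)-\Lambda|\le C\eta$ and, for all $i$,
\[
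\big||\tilde E_i|-v_i\big|\le C\eta,\qquad \int_{\partial\tilde E_i}|H|^2\,ds\le C,\qquad
\int_{\partial\tilde E_i}\dist(\cdot,\partial E_i)\,ds\le C\eta .
\]
\end{lem}

\begin{proof}
Let $f$ map the unit disk conformally onto $D$. It extends to a smooth diffeomorphism of the closures. Let the curves $f^{-1}(\partial E_i)$ move by curve shortening, and map them back by $f$. By (R5) we obtain smooth clusters $E(t)$, $0\le t\le c$, with perimeters between $c$ and $C$. Their inward normal velocity is $w=|f'|^2\kappa+O(1)$, where $\kappa=-H\cdot\nu$. With $k(t):=\sum_i\int_{\partial E_i(t)}\kappa^2ds$ we get
\[
\frac{d}{dt}F(E(t))=-\sum_i\frac{P(E_i(t))}{2\pi}\int\kappa w\,ds\le -ck+C,\qquad
\sum_i\int|w|\,ds\le C(1+\sqrt k).
\]
The second quantity bounds the rate of change of the areas. Hence \eqref{eq:lip} gives
\[
\Lambda-C\int_0^\eta(1+\sqrt k)\,dt\le F(E(\eta))\le\Lambda+C\eta-c\int_0^\eta k\,dt ,
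\]
and so $\int_0^\eta k\,dt\le C\eta$. Take $\tilde E=E(t)$ for some $t\le\eta$ with $k(t)\le C$. All the estimates but the last are now clear.

Curve shortening decreases the length element. So along trajectories the length element of $\partial E_i(t)$ is at most $C$ times its value at any earlier time. The last integral in the statement is therefore at most $C\int_0^t\!\int|w|\,ds\,dt'\le C\eta$.
\end{proof}

\subsection{Limit systems of curves}\label{se:systems}

\begin{defin}
Let $E^k$ be smooth clusters with $|E_i^k|\to v_i$. Suppose that constant-speed parametrizations $\gamma_i^k$ of $\partial E_i^k$ are bounded in $H^2$ and converge in $C^1$ to curves $\gamma_i$. We call $\gamma=(\gamma_1,\dots,\gamma_n)$ a \emph{limit system}. It is \emph{optimal} if $\sum Q(\gamma_i)=\Lambda$.
\end{defin}

Optimal limit systems exist by Lemma \ref{le:smooth}. The circles of a packing also form a limit system. In general the $\gamma_i$ are immersions, which may touch each other, themselves and $\partial D$. Let $\gamma_0=\gamma_0^k$ parametrize $\partial D$, and let $\Gamma$ be the union of the images of $\gamma_0,\dots,\gamma_n$. The sets $E_i^k$ converge in measure to the sets $E_i^\infty$ on which the winding number of $\gamma_i$ is one.

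Only finitely many branches of the curves pass through a point of $\Gamma$. They are all tangent there, since a transversal crossing would persist for the curves $\gamma^k$. Take any smooth coordinates $(x,y)$ near the point in which the common tangent is not vertical. Then the point has arbitrarily small rectangular neighbourhoods, which we call \emph{boxes}, with the following property. In a box, $\Gamma$ is a union of graphs $y=f_l(x)$ that cross from side to side. For large $k$ the curves $\gamma_0^k,\dots,\gamma_n^k$ consist there of disjoint graphs $y=f_l^k(x)$, which are bounded in $H^2$ and satisfy $f_l^k\to f_l$ in $C^1$.

Two $H^2$ functions have the same first and second derivatives a.e.\ on the set where they agree. Hence at $\cH^1$-almost every point of $\Gamma$ all the branches have the same curvature vector $H$.

\begin{lem}\label{le:C11}
An optimal limit system is of class $C^{1,1}$.
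\end{lem}

\begin{proof}
Let $\xi\in C_c^\infty(D;\R^2)$, and let $P_i$ be the length of $\gamma_i$. Apply \eqref{eq:lip} to $(\id+t\xi)(E^k)$, let $k\to\infty$, and then let $t\to0^\pm$. This gives
\[
\Big|\sum_i\frac{P_i}{2\pi}\int_{\gamma_i}H\cdot\xi\,ds\Big|\le C\sum_i\int_{\gamma_i}|\xi|\,ds .
\]
Overlapping branches have the same $H$, so they cannot cancel on the left. Hence $|H|\le C$ a.e.\ on $\Gamma\cap D$. Almost everywhere on $\partial D$, $H$ is the curvature vector of $\partial D$.
\end{proof}

\begin{lem}\label{le:alex}
Let $\gamma_i$ be a curve of a limit system, with length $P$ such that $P^2>4\pi v_i$. Then there is $\xi\in C_c^\infty(\R^2;\R^2)$ with
\begin{equation}\label{eq:xi}
\int_{\gamma_i}\xi\cdot\nu\,ds=0,\qquad\int_{\gamma_i}\xi\cdot H\,ds=1 .
\end{equation}
\end{lem}

\begin{proof}
Otherwise there is $\mu\in\R$ such that $\int\xi\cdot H\,ds=-\mu\int\xi\cdot\nu\,ds$ for all $\xi$. Taking $\xi(z)=z$ near $\overline D$ gives $P=2\mu v_i$.

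Let $m(z)$ be the number of preimages of $z$ under $\gamma_i$. Let $\Sigma$ be the reduced boundary of $E_i^\infty$, with outer normal $\nu_\Sigma$. Passing to the limit in the divergence theorem for $E_i^k$, we see that the normals of the branches of $\gamma_i$ through $z$ add up to $\nu_\Sigma(z)1_\Sigma(z)$ for $\cH^1$-a.e.\ $z$. Hence $mH=-\mu\nu_\Sigma1_\Sigma$. As a $C^1$ limit of simple curves, $\gamma_i$ has turning number one. Therefore
\[
2\pi=-\int_{\gamma_i}H\cdot\nu\,ds=-\int_\Sigma H\cdot\nu_\Sigma\,d\cH^1=\mu\int_\Sigma\frac{d\cH^1}{m}.
\]
By the Cauchy--Schwarz and isoperimetric inequalities,
\[
4\pi v_i=P\int_\Sigma\frac{d\cH^1}m\ge\int_\Sigma m\,d\cH^1\int_\Sigma\frac{d\cH^1}m\ge\cH^1(\Sigma)^2\ge4\pi v_i .
\]
So equality holds throughout, $E_i^\infty$ is a disk, and $\gamma_i$ takes its values in the boundary of this disk. Having turning number one, $\gamma_i$ goes around it once. Then $P^2=4\pi v_i$, a contradiction.
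\end{proof}

\section{The cost of thin ligaments}\label{se:lower}

\subsection{From deformations to clusters}

\begin{lem}\label{le:homeo}
Let $u\in H^1(\Omega_\eps;\R^2)$ satisfy \eqref{eq:adm}. Then $u$ is an area-preserving homeomorphism of $\Omega_\eps$ onto $D\setminus\bigcup K_i(u)$. For $\eps<r\le2R$ the curves $u(\partial B_r(a_i))$ bound Jordan domains $E_i(r)$. These increase with $r$, have disjoint closures in $D$, and satisfy $|E_i(r)|=|K_i(u)|+\pi(r^2-\eps^2)$.
\end{lem}

\begin{proof}
Extend $g$ to a diffeomorphism between outer collars of $\partial\Omega$ and $\partial D$, and use it to extend $u$. By (R1) the extended map is continuous and open.

Suppose that $u(x)=u(x')$ for distinct $x,x'\in\Omega_\eps$. Take disjoint disks $B,B'$ about them such that INV holds for $B$. Since $u$ preserves null sets, almost every point of the nonempty open set $u(B)\cap u(B')$ lies both inside and outside $\imT(u,B)$. This is impossible, so $u$ is injective on $\Omega_\eps$. It preserves area by the area formula.

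If $u(x)=g(x_0)$ with $x\in\Omega_\eps$, then by openness the points of $\Omega_\eps$ near $x_0$ share their images with points near $x$. Hence the connected set $u(\Omega_\eps)$ avoids $\partial D$. It meets $D$ by openness at $\partial\Omega$, so it lies in $D$.

The set $u(\Omega_\eps\setminus\overline B_r(a_i))$ is connected, avoids $\partial E_i(r)$ and accumulates at $\partial D$. So it lies outside $\overline{E_i(r)}$, and the closures are disjoint. By openness, the connected set $u(\{\eps<|x-a_i|<r\})$ then lies inside $E_i(r)$.

For $r'<r$ the image of $\{r'<|x-a_i|<r\}$ is open and relatively closed in the connected set $E_i(r)\setminus\overline{E_i(r')}$, so the two sets coincide. In the same way $u(\Omega\setminus\bigcup\overline B_r(a_i))=D\setminus\bigcup\overline{E_i(r)}$. Since $\imT(u,B_r(a_i))=E_i(r)$, the remaining claims follow.
\end{proof}

For a cluster $E$ with areas $v_i$ we measure the amount of thin ligament as follows. Let $N(E,\rho)$ be the largest number of disjoint disks $B_{2\rho}(z)$ such that each $B_\rho(z)$ meets at least two of the sets $\overline E_0,\dots,\overline E_n$. Put
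\[
N(E):=\sup\{N(E,\rho):0<2\rho<\min_i r_i\}.
\]

\begin{prop}\label{pr:lower}
For every $u\in\cA_\eps$ there is a smooth cluster $E$ with areas $v_i$ such that $|E_i\triangle K_i(u)|\le2\pi\eps$ and
\begin{gather}
\cE_\eps(u)\ge\Lambda\log\frac R\eps+\frac L2\big(F(E)-\Lambda\big)+I(u),\label{eq:lower}\\
I(u):=\frac12\sum_i\int_{R<|x-a_i|<2R}|Du|^2\,dx\ \ge\ c\,N(E).\label{eq:count}
\end{gather}
\end{prop}

\begin{proof}
For a.e.\ $r$ the sets $E_i(r)$ form a cluster $E(r)$ with areas $v_i+\pi r^2$, and $F(E(r))\ge\Lambda$ by (R3). As in \cite{HS13}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:circles}
\frac12\sum_i\int_{\partial B_r(a_i)}|Du|^2\,ds\ge\frac{F(E(r))}r\ge\frac\Lambda r .
\end{equation}
Choose $r\in(\eps,\sqrt\eps)$ at which $F(E(r))$ does not exceed its mean over this interval with respect to $dr/r$. By (R3) there are smooth domains $E_i\subset E_i(r)$ of areas $v_i$ with $F(E)\le F(E(r))$. Integrating \eqref{eq:circles} over $(\eps,R)$ gives \eqref{eq:lower}. Both $E_i$ and $K_i(u)$ fill $E_i(r)$ up to an area $\pi\eps$.

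Define $\phi_i$ to be $1$ on $E_i(R)$, $0$ outside $E_i(2R)$, and $2-|u^{-1}-a_i|/R$ in between. A $2\times2$ matrix of determinant one has the same norm as its inverse. So (R1) shows that $\phi_i\in H^1(\R^2)$ and $\sum_i\int|\nabla\phi_i|^2\le2R^{-2}I(u)$.

Suppose that $B_\rho(z)$ meets $\overline E_i$ and $\overline E_j$, where $i\ge1$ and $j\neq i$. Both sets are connected and too large to lie in $B_{2\rho}(z)$. So both meet $\partial B_t(z)$ for every $t\in(\rho,2\rho)$, and the continuous function $\phi_i$ takes the values $0$ and $1$ on each of these circles. Hence $\int_{B_{2\rho}(z)}|\nabla\phi_i|^2\ge\int_\rho^{2\rho}\frac{2}{\pi t}\,dt=\frac2\pi\log2$. Summing over disjoint disks gives \eqref{eq:count}.
\end{proof}

\subsection{Critical loads}

\begin{prop}\label{pr:critical}
Let the load be critical. If $E$ is a smooth cluster with areas $v_i$ and $F(E)\le\Lambda+\eta$, where $0<\eta\le c$, then $N(E)\ge c\,\eta^{-1/4}$.
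\end{prop}

\begin{proof}
Put $\delta=\sqrt\eta$. Since $\Lambda=V$, (R2) gives disks $B_{r_i-\delta}(z_i)\subset E_i$. The disks $B_{r_i}(z_i)$ do not form a strict packing. So either $|z_i-z_j|\le r_i+r_j$ for some $i\ne j$, or $\dist(z_i,\partial D)\le r_i$ for some $i$. In the second case, $E_0$ contains a disk of fixed radius that is tangent to $\partial D$ at a point nearest to $z_i$.

In both cases, two of the sets $E_0,\dots,E_n$ contain disks of radii at least $c$ that are at distance at most $2\delta$ from each other. An arc of length $\sqrt\delta$ of the first circle is then at distance less than $C_1\delta$ from the second circle. Taking points of this arc at mutual distances at least $4C_1\delta$, we find $N(E,C_1\delta)\ge c\,\delta^{-1/2}$.
\end{proof}

\subsection{Supercritical loads}

\begin{prop}\label{pr:super}
Let the load be supercritical. If $E$ is a smooth cluster with areas $v_i$ and $F(E)\le\Lambda+\eta$, where $0<\eta\le c$, then $N(E)\ge c/\eta$.
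\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of such pairs $(E,\eta)$ with $\eta N\to0$, where $N:=\max\{1,N(E)\}$. We omit the index of the sequence. The length $\rho:=\sqrt{\eta/N}$ satisfies
\[
\rho N\to0,\qquad \eta/\rho\to0 .
\]
Let $\tilde E$ be given by Lemma \ref{le:smooth}. Along a subsequence the clusters $\tilde E$ converge to an optimal limit system. Since $\Lambda>V$, Lemma \ref{le:alex} provides an index $i$ and a field $\xi$ satisfying \eqref{eq:xi}. We show that there is room to move $\partial\tilde E_i$ along $\xi$ by an amount of order $\rho$. Set
\[
Y:=\bigcup_{0\le j\le n,\ j\ne i}\overline{\tilde E_j},\qquad d:=\dist(\cdot,Y),\qquad \Sigma_t:=\{z\in\partial\tilde E_i:d(z)<t\}.
\]

\emph{Step 1: $\cH^1(\Sigma_{K\rho})\to0$ for every fixed $K$.} Let $t=K\rho$, and take a maximal $12t$-separated set of points $z_l\in\Sigma_t$. At most $N$ of the disks $B_{3t}(z_l)$ meet two of the sets $\overline E_0,\dots,\overline E_n$.

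Consider any other $z_l$. The disk $B_t(z_l)$ meets $\partial\tilde E_i$ and $\partial\tilde E_j$ for some $j\ne i$. For one of these two indices, say $p$, the disk $B_{3t}(z_l)$ misses $\overline E_p$. We have $p\neq0$, because $\tilde E_0=E_0$. So $B_{2t}(z_l)$ contains an arc of $\partial\tilde E_p$ of length at least $t$, all of it at distance at least $t$ from $\partial E_p$. By the last estimate of Lemma \ref{le:smooth}, there are at most $C\eta/t^2$ such points.

By the description in boxes, $\partial\tilde E_i$ has length at most $Ct$ in any disk of radius $12t$. Therefore $\cH^1(\Sigma_t)\le C(tN+\eta/t)\to0$.

\emph{Step 2: $\int_{\Sigma_\rho}|\partial_sd|^2\,ds=o(\rho)$.} Cover $\Gamma$ by finitely many open sets, each compactly contained in a Cartesian box, and work in one of them. Let $z=(x,f(x))\in\Sigma_\rho$. A nearest point of $Y$ has the form $z'=(x',\hat f(x'))$, where $\hat f$ is a branch of $\partial Y$ and $|x-x'|<\rho$. Put $h=|f-\hat f|>0$. Then $h(x)<K\rho$ for a fixed $K$.

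We have $d\le|\cdot-z'|$ with equality at $z$, and $z-z'$ is normal to the graph of $\hat f$. Hence, wherever $\partial_sd$ exists,
\[
|\partial_sd|^2\le|f'(x)-\hat f'(x')|^2\le2h'(x)^2+2\rho\int_{x-\rho}^{x+\rho}|\hat f''|^2 .
\]
The integral in $x$ of the last term is $O(\rho^2)$. For the other term, let $\zeta\ge0$ be a fixed cutoff function of $x$, supported within the width of the box and equal to one on the part considered. Then
\[
\int_{\{h<K\rho\}}\zeta\,h'^2\,dx=\int(K\rho-h)_+\,(\zeta h')'\,dx\le C\rho\,|\{h<K\rho\}|^{1/2}=o(\rho),
\]
by the $H^2$ bound and Step 1. Summing over the finitely many pairs of branches proves the claim.

\emph{Step 3: a better cluster.} Let $w:=b\min\{\rho,d\}\,\xi$, where $b>0$ is fixed and so small that $\operatorname{Lip}w\le\frac12$. Then $\id+w$ is a bi-Lipschitz homeomorphism of the plane that fixes every point of $Y$. Replacing $\tilde E_i$ by $(\id+w)(\tilde E_i)$ therefore gives a cluster $E'$.

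On $\partial\tilde E_i$ we have $|w|\le C\rho$, and $w=b\rho\,\xi$ outside $\Sigma_\rho$. By Step 2, $\int|\partial_sw|^2ds=o(\rho)$. Using Step 1, the $L^2$ bound on $H$ and \eqref{eq:xi}, we obtain
\begin{align*}
P(E_i')-P(\tilde E_i)&\le-\int H\cdot w\,ds+\frac12\int|\partial_sw|^2ds=-b\rho+o(\rho),\\
|E_i'|-|\tilde E_i|&=\int w\cdot\nu\,ds+\frac12\int w\times\partial_sw\,ds=o(\rho).
\end{align*}
Since $\eta=o(\rho)$, the areas of $E'$ are $v_j+o(\rho)$, whereas $F(E')\le\Lambda-c\rho$. This contradicts \eqref{eq:lip}.
\end{proof}

\section{Existence of deformations opening prescribed cavities}\label{se:upper}

\subsection{Cavities of fixed shape}

Near $a_i$ write $x=a_i+\sqrt{2A}\,(\cos\theta,\sin\theta)$. Let $\Omega^*$ be the compact surface obtained from $\overline\Omega$ by replacing each $a_i$ with the circle $S_i=\{A=0\}$, with $(\theta,A)$ as smooth coordinates. Then $dx=dA\,d\theta$ is a smooth positive area form on $\Omega^*$, and Jacobians are taken with respect to it. The gradient $\nabla$ and all norms of maps on $\Omega^*$ refer to a fixed smooth metric. Near $a_i$,
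\begin{equation}\label{eq:polar}
|Du|^2=\frac{|\partial_\theta u|^2}{2A}+2A\,|\partial_Au|^2 .
\end{equation}
Let $E$ be a cluster with areas $v_i$. Any Lipschitz homeomorphism $\Omega^*\to\overline D\setminus\bigcup E_i$ that has Jacobian one, equals $g$ on $\partial\Omega$ and maps $S_i$ to $\partial E_i$ restricts to an element of $\cA_\eps$.

\begin{prop}\label{pr:fixed}
For every smooth cluster $E$ with areas $v_i$ we have $m_\eps\le F(E)L+C(E)$.
\end{prop}

\begin{proof}
Both $\Omega^*$ and $\overline D\setminus\bigcup E_i$ are disks with $n$ holes. So there is an orientation-preserving diffeomorphism $u$ between them that sends $S_i$ to $\partial E_i$. After an adjustment in collars, it equals $g$ on $\partial\Omega$ and a constant-speed parametrization $\gamma_i$ on $S_i$. By (R4) we may assume that it preserves area. Since $\partial_\theta u=\gamma_i'+O(A)$, formula \eqref{eq:polar} gives $\cE_\eps(u)=\sum Q(\gamma_i)L+O(1)$.
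\end{proof}

\subsection{Opening the ligaments}

\begin{lem}\label{le:open}
Let $\gamma$ be a limit system of class $C^{1,1}$. There are maps $\Psi_\delta:\Omega^*\to\overline D$, $0\le\delta\le c$, with Jacobians $J_\delta$, such that:
\begin{enumerate}[(a)]
\item the $\Psi_\delta$ are bounded in $C^{1,1}$ and $\|\Psi_\delta-\Psi_0\|_{C^1}\le C\delta$; moreover $\Psi_\delta=g$ on $\partial\Omega$ and $\Psi_0=\gamma_i$ on $S_i$;
\item for $\delta>0$, $\Psi_\delta$ is a homeomorphism onto $\overline D\setminus\bigcup E_i^\delta$ that maps $S_i$ to $\partial E_i^\delta$, where $E^\delta$ is a cluster with areas $v_i$;
\item $J_\delta\ge c\delta$ and $|\nabla J_\delta|\le C\sqrt{J_\delta}$.
\end{enumerate}
If $\gamma$ consists of the circles of a nondegenerate packing, then in addition $\int_{\Omega^*}J_\delta^{-1}\le C\delta^{-1/2}$.
\end{lem}

\begin{proof}
\emph{Step 1: a transversal foliation.} The tangent line is a continuous function on $\Gamma$. So there is a smooth line field near $\Gamma$ that is transversal to $\Gamma$. We call its integral curves \emph{leaves}. Cover $\Gamma$ by finitely many boxes in which the leaves are vertical and $y$ is arclength along them. Choose $b>0$ such that every disk of radius $10b$ centered on $\Gamma$ lies in one of these boxes.

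Along a subsequence, the order of the graphs in each box does not depend on $k$. We may thus assume that $f_1^k<f_2^k<\cdots$, and hence $f_1\le f_2\le\cdots$. Fix $k$ so large that $|f_l^k-f_l|\le b/16$ in every box. Moving along leaves from $f_l$ to $f_l^k$ takes $\gamma_i(\theta)$ to $\gamma_i^k(\sigma_i(\theta))$ with $\sigma_i(\theta)$ close to $\theta$. For $k$ large, the implicit function theorem shows that $\sigma_i$ does not depend on the box and is a $C^{1,1}$ diffeomorphism of the circle. Put $M:=\overline D\setminus\bigcup_iE_i^k$.

\emph{Step 2: collapsing along leaves.} The boundary $\partial M$ cuts the leaves into intervals. Let $(\alpha,\beta)$ be one of them, of length $\ell$. Let $p$ and $q$ be the displacements $f_l-f_l^k$ at its two ends. Take a smooth $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,b]$ and to $0$ on $[2b,\infty]$, with $|\zeta'|\le2/b$. For $y\in[\alpha,\beta]$ define
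\[
e:=\zeta(\ell)\,\frac{(\beta-y)p+(y-\alpha)q}{\ell}+\big(1-\zeta(\ell)\big)\Big(p\,\zeta\big(2(y-\alpha)\big)+q\,\zeta\big(2(\beta-y)\big)\Big).
\]
A missing endpoint is regarded as infinitely far away. The displacement $e$ takes the values $p,q$ at the ends. It vanishes at distance more than $b$ from $\partial M$ along the leaf, and only endpoints within distance $2b$ affect it. The formula is compatible with reversing the leaf, so the displacement is globally defined. It vanishes outside $D$.

The functions $e$ and $j:=1+\partial_ye$ are $C^{1,1}$ on $M$. Where $\ell\ge b$ we have $\frac12\le j\le\frac32$. Where $\ell\le b$,
\begin{equation}\label{eq:j}
j=\frac{f_{l+1}(x)-f_l(x)}{f_{l+1}^k(x)-f_l^k(x)} .
\end{equation}
The right-hand side is a nonnegative $C^{1,1}$ function across the whole box. Taylor's formula then gives $|\nabla j|\le C\sqrt j$ on $M$ (Glaeser's inequality).

Let $\Theta_\delta$ be given by $(x,y)\mapsto(x,y+(1-\delta)e)$ in the boxes, and by the identity elsewhere. Its derivative along the leaves is $\delta+(1-\delta)j\ge\delta$. So for $\delta>0$ it is a homeomorphism of $\overline D$. Also $\Theta_0\circ\gamma_i^k\circ\sigma_i=\gamma_i$.

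\emph{Step 3: conclusion.} As in Proposition \ref{pr:fixed}, take a $C^{1,1}$ diffeomorphism $U:\Omega^*\to M$ that equals $g$ on $\partial\Omega$ and $\gamma_i^k\circ\sigma_i$ on $S_i$. The sets $\Theta_\delta(E_i^k)$ have areas $v_i+O(\delta)$ and converge in measure to $E_i^\infty$ as $\delta\to0$. Lemma \ref{le:fix}(a) corrects their areas by diffeomorphisms $\Phi_\delta$ with $\|\Phi_\delta-\id\|_{C^3}\le C\delta$. Then $\Psi_\delta:=\Phi_\delta\circ\Theta_\delta\circ U$ satisfies (a) and (b).

Its Jacobian is $\delta+(1-\delta)\,j\circ U$ times a uniformly Lipschitz factor with values in $[c,C]$. This gives (c). For a nondegenerate packing the numerator in \eqref{eq:j} has finitely many zeros, all of order two. Hence $\int J_\delta^{-1}\le C+C\int_\R(\delta+x^2)^{-1}dx\le C\delta^{-1/2}$.
\end{proof}

\subsection{Restoring incompressibility}

\begin{thm}\label{th:upper}
Let $\Psi_\delta$ satisfy (a)--(c) of Lemma \ref{le:open}, and let $\gamma_i^\delta:=\Psi_\delta|_{S_i}$. Then for all small $\delta>0$ and all $\eps$,
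\[
m_\eps\le L\sum_iQ(\gamma_i^\delta)+C\int_{\Omega^*}\frac{dx}{J_\delta}+C|\log\delta| .
\]
\end{thm}

\begin{proof}
We rearrange area along the orbits of a fixed vector field, in the spirit of the one-variable-at-a-time construction of \cite{Mos65}. The error is collected in a region where $J_\delta$ is bounded below, and is removed there by Moser's flow.

\emph{Step 1: normalization.} We have $\int J_\delta=|\Omega|$ for all $\delta\ge0$. Choose open squares $Z'\Subset Z$, compactly contained in the interior of $\Omega^*$, with $J_0>0$ on $\overline Z$. There is a smooth positive density of total mass $|\Omega|$ that is strictly larger than $J_0$ outside $Z'$. By (R4), a diffeomorphism that is the identity on $\partial\Omega^*$ pulls this density back to $dx$. Compose all the $\Psi_\delta$ with it, and replace $Z',Z$ by their preimages. Properties (a)--(c) are preserved, and for small $\delta$
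\begin{equation}\label{eq:norm}
J_\delta\le1\ \text{ outside }Z',\qquad J_\delta\ge c\ \text{ on }Z .
\end{equation}

\emph{Step 2: there is a smooth divergence-free field $X$ on $\Omega^*$ with the following properties. It equals $\partial_A$ near each $S_i$, it is transversal to $\partial\Omega$, it has no nonconstant periodic orbit, and each of its orbits meets $Z'$.}

Let $G$ be harmonic in $\Omega\setminus\{a_1,\dots,a_n\}$ and zero on $\partial\Omega$, with $G-\log|x-a_i|$ smooth near $a_i$. By Hopf's lemma its Euclidean gradient $DG$ is transversal to $\partial\Omega$. It has finitely many zeros. Near $a_i$ we have $DG=\partial_A+D^\perp h_i$, with $h_i$ harmonic and $h_i(a_i)=0$. Let $X_0:=DG-\sum D^\perp(\chi_ih_i)$, where $\chi_i$ is a cutoff function equal to one near $a_i$. The correction stays bounded when the cutoffs are rescaled to smaller and smaller disks, whereas $|DG|\sim|x-a_i|^{-1}$. So we can arrange that $X_0$ has the same zeros as $DG$ and that $X_0\cdot DG>0$ elsewhere.

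Every forward orbit of $X_0$ then tends to a zero or reaches $\partial\Omega$. The orbits that reach $\partial\Omega$ cross two fixed level curves of $G$ close to $\partial\Omega$. Hence each of them meets one of two suitable compact arcs, one on each level curve.

The two arcs and the zeros can be shrunk and moved into $Z'$ by an isotopy, during which they stay disjoint and in the interior of $\Omega^*$. This isotopy extends to a compactly supported area-preserving one, because any velocity prescribed on finitely many disjoint arcs and points is the restriction of a field $D^\perp h$ with $h$ supported near them. Let $X$ be the push-forward of $X_0$ by the final map, and let $\varphi_t$ be its flow.

\emph{Step 3: rearrangement along orbits.} Take $\chi\in C_c^\infty(Z;[0,1])$ equal to $1$ on $Z'$, and put $f:=(1-\chi)(1-J_\delta)$. By \eqref{eq:norm}, $f\ge0$. Cover the compact set $\Omega^*\setminus Z'$ by finitely many flow tubes $I\times[t_0,t_1]$, with coordinates $(\sigma,t)$ in which $X=\partial_t$. Each tube has one end in $Z'$ and meets $\partial\Omega^*$ at most along its other end. With a fixed partition of unity, write $f=\sum f_l$ with $f_l\ge0$ supported in the $l$-th tube. Set
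\[
\tau_l(\sigma,t):=\beta(t)\int_{t_0}^tf_l(\sigma,t')\,dt'\qquad\text{or}\qquad
\tau_l(\sigma,t):=-\beta(t)\int_t^{t_1}f_l(\sigma,t')\,dt',
\]
according as the end in $Z'$ is $t_1$ or $t_0$. Here $\beta$ is a monotone cutoff that vanishes near that end and differs from $1$ only on a part of the tube contained in $Z'$. In both cases $X\tau_l\le f_l$, with equality outside $Z'$.

Extend the $\tau_l$ by zero, and let $\tau:=\sum\tau_l$ and $\hat J:=1-X\tau$. These functions are Lipschitz uniformly in $\delta$, and $\tau=0$ on $\partial\Omega^*$. Moreover $\hat J\ge\chi+(1-\chi)J_\delta$, with equality outside $Z'$. Together with \eqref{eq:norm} and (c), this gives
\begin{equation}\label{eq:Jhat}
\hat J=J_\delta\ \text{ outside }\operatorname{supp}\chi,\qquad \hat J\ge cJ_\delta,\qquad|\nabla\hat J|\le C\hat J^{1/2}.
\end{equation}

Define $S(x):=\varphi_{-\tau(x)}(x)$. On an orbit it acts as $t\mapsto t-\tau$. This function has derivative $\hat J>0$, has bounded displacement, and fixes the finite endpoints of the orbit. So $S$ is well defined and maps each orbit bijectively onto itself. It is therefore a homeomorphism of $\Omega^*$, equal to the identity on the boundary, and Lipschitz uniformly in $\delta$. From $DS=D\varphi_{-\tau}\,(\mathrm{Id}-X\otimes d\tau)$ we get $\det DS=\hat J$. For each $\delta>0$ the inverse is Lipschitz as well, as one sees in flow coordinates.

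\emph{Step 4: correction in $Z$.} The function $\hat J-J_\delta$ is uniformly Lipschitz, has integral zero, and is supported in $\operatorname{supp}\chi$. Since $Z$ is a smooth image of a square, integrating in one variable at a time gives a uniformly Lipschitz field $w$, compactly supported in $Z$, with $\div w=\hat J-J_\delta$. Let $T$ be the time-one map of the field $w/((1-t)\hat J+tJ_\delta)$, as in \cite{Mos65,DM90}. The denominator is at least $c$ in $Z$. So $T$ is uniformly bi-Lipschitz, equals the identity outside $Z$, and satisfies $(J_\delta\circ T)\det DT=\hat J$. Consequently
\[
u:=\Psi_\delta\circ T\circ S^{-1}
\]
has Jacobian one and restricts to an element of $\cA_\eps$.

\emph{Step 5: the energy.} Fix $A_0>0$ such that the collars $\{A\le A_0\}$ avoid $Z$ and $X=\partial_A$ on them. By \eqref{eq:polar},
\begin{equation}\label{eq:split}
\cE_\eps(u)\le C\int_{\Omega^*}|\nabla u|^2+\sum_i\iint_{\eps^2/2<A<A_0}\frac{|\partial_\theta u|^2}{4A}\,d\theta\,dA .
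\end{equation}
Since $|\nabla u|\circ S\le C/\hat J$, a change of variables bounds the first term by $C\int\hat J^{-1}$.

On the preimage under $S$ of the $i$-th collar we use the coordinates $(\theta,t)\mapsto\varphi_t(\theta,0)$. There $t\le A_0+\|\tau\|_\infty\le C$, and the area form is $d\theta\,dt$. In these coordinates
\[
S(\theta,t)=\big(\theta,A(\theta,t)\big),\qquad A(\theta,t)=\int_0^t\hat J(\theta,t')\,dt' .
\]
By \eqref{eq:Jhat} and the Cauchy--Schwarz inequality, $|\partial_\theta A|\le C\int_0^t\hat J^{1/2}dt'\le C\sqrt{tA}$. Write $\hat\Psi:=\Psi_\delta\circ T$. Differentiating the identity $u(\theta,A(\theta,t))=\hat\Psi(\theta,t)$ gives
\begin{equation}\label{eq:dtheta}
|\partial_\theta u|=\Big|\partial_\theta\hat\Psi-\frac{\partial_\theta A}{\hat J}\,\partial_t\hat\Psi\Big|\le|\partial_\theta\hat\Psi|+C\,\frac{\sqrt{tA}}{\hat J}.
\end{equation}
Since $d\theta\,dA=\hat J\,d\theta\,dt$, the region $A>\delta^2$ contributes at most $C|\log\delta|+C\int\hat J^{-1}$ to the second term of \eqref{eq:split}.

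In the region $A\le\delta^2$ we have $t\le CA/\delta\le C\delta$. So $T=\id$ there, and $|\partial_\theta\hat\Psi|\le|(\gamma_i^\delta)'|+Ct$ by (a). Now \eqref{eq:dtheta} gives $|\partial_\theta u|\le|(\gamma_i^\delta)'|+CA/\delta^2$. This region therefore contributes at most $Q(\gamma_i^\delta)L+C$. Since $\hat J\ge cJ_\delta$, the theorem follows.
\end{proof}

\section{Energy and shape of the cavities opened by the minimizers}

\subsection{Prescribed areas}

\begin{mainthm}\label{th:energy}
Write $m_\eps=\Lambda|\log\eps|+W_\eps$. The following hold as $\eps\to0$.
\begin{enumerate}[(i)]
\item If the load is subcritical, then $\Lambda=V$ and $W_\eps$ has a finite limit.
\item If the load is critical, then $\Lambda=V$ and $c|\log\eps|^{1/5}\le W_\eps\le C|\log\eps|^{1/3}$. If there is a nondegenerate packing, in particular if $D$ is a disk, then $W_\eps\asymp|\log\eps|^{1/5}$.
\item If the load is supercritical, then $\Lambda>V$ and $W_\eps\asymp|\log\eps|^{1/2}$.
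\end{enumerate}
\end{mainthm}

\begin{proof}
The assertions about $\Lambda$ are Lemma \ref{le:fix}(c).

(i) For $\eps<\eps'$, a map of $\cA_\eps$ restricts to a map of $\cA_{\eps'}$. By \eqref{eq:circles}, $m_\eps\ge m_{\eps'}+\Lambda\log(\eps'/\eps)$, that is, $W_\eps\ge W_{\eps'}$. Proposition \ref{pr:fixed}, applied to a strict packing, bounds $W_\eps$ from above.

\emph{Lower bounds in (ii) and (iii).} Given $u\in\cA_\eps$, take $E$ from Proposition \ref{pr:lower} and put $\eta:=F(E)-\Lambda+1/L$. Then
\[
\cE_\eps(u)-\Lambda L+C\ge\tfrac12L\eta+cN(E).
\]
If $\eta$ exceeds the small constant of Propositions \ref{pr:critical} and \ref{pr:super}, the right-hand side is at least $cL$. Otherwise it is at least $\frac12L\eta+c\eta^{-1/4}\ge cL^{1/5}$ in case (ii), and at least $\frac12L\eta+c\eta^{-1}\ge cL^{1/2}$ in case (iii).

\emph{Upper bounds in (ii).} Apply Lemma \ref{le:open} to the circles $\gamma_i$ of a packing. As in Hurwitz's proof of the isoperimetric inequality, the quadratic form $q(\gamma):=Q(\gamma)-\frac12\int\gamma\times\gamma'\,d\theta$ is nonnegative, and $q(\gamma_i)=0$. Hence
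\[
Q(\gamma_i^\delta)-v_i=q(\gamma_i^\delta)=q(\gamma_i^\delta-\gamma_i)\le C\delta^2 .
\]
Theorem \ref{th:upper} gives $W_\eps\le C(\delta^2L+\delta^{-1})$, and we take $\delta=L^{-1/3}$. For a nondegenerate packing it gives $W_\eps\le C(\delta^2L+\delta^{-1/2})$, and we take $\delta=L^{-2/5}$.

\emph{Upper bound in (iii).} By Lemma \ref{le:C11}, we may apply Lemma \ref{le:open} to an optimal limit system. Then $\sum Q(\gamma_i^\delta)\le\Lambda+C\delta$. Theorem \ref{th:upper} gives $W_\eps\le C(\delta L+\delta^{-1})$, and we take $\delta=L^{-1/2}$.
\end{proof}

\begin{xrem}
The exponent $1/3$ in (ii) does occur. Let $n=1$. Suppose that $D$ contains exactly one disk of area $v_1$, and that $\partial D$ shares with its boundary an arc longer than a semicircle. Then the center $z_1$ in the proof of Proposition \ref{pr:critical} lies within $C\delta$ of the center of that disk. The same count now gives $N(E)\ge c\eta^{-1/2}$, and so $W_\eps\ge cL^{1/3}$.
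\end{xrem}

We say that the cavities of a sequence $(u_\eps)$, $\eps\to0$, are \emph{asymptotically round} if there are disks $B_i^\eps$ such that $|K_i(u_\eps)\triangle B_i^\eps|\to0$ for every $i$.

\begin{mainthm}\label{th:shape}
Let $\eps\to0$ along any sequence. Let $u_\eps\in\cA_\eps$ be minimizers or, more generally, satisfy $\cE_\eps(u_\eps)\le m_\eps+1$. Then:
\begin{enumerate}[(a)]
\item there are smooth clusters $E^\eps$ with areas $v_i$ such that $|K_i(u_\eps)\triangle E_i^\eps|\le2\pi\eps$ and $F(E^\eps)\le\Lambda+C|\log\eps|^{-1/2}$;
\item the cavities are asymptotically round if and only if the load is subcritical or critical;
\item $(u_\eps)$ is bounded in $H^1_{\rm loc}(\Omega\setminus\{a_1,\dots,a_n\})$ if and only if the load is subcritical.
\end{enumerate}
\end{mainthm}

\begin{xrem}
By (c) and Lemma \ref{le:attainable}, the weak convergence asserted in \cite[Main Theorem 7.1]{CH19} fails for every configuration that is not attainable. By (b), the roundness of the cavities nevertheless persists at the critical load.
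\end{xrem}

\begin{proof}
Part (a) follows from Proposition \ref{pr:lower}, since $W_\eps\le CL^{1/2}$ for every load.

(b) If a packing exists, then $\Lambda=V$, and roundness follows from (a) and (R2). Conversely, the cavities are disjoint subsets of $D$ with areas tending to $v_i$. If they are asymptotically round, a subsequence of the disks $B_i^\eps$ converges to a packing.

(c) Let the load be subcritical. By \eqref{eq:circles}, the energy of $u_\eps$ outside $\bigcup B_r(a_i)$ is at most $m_\eps+1-\Lambda\log(r/\eps)\le C+\Lambda|\log r|$. Also $u_\eps$ takes its values in the bounded set $D$. For the other loads, (a) and Propositions \ref{pr:critical} and \ref{pr:super} give $N(E^\eps)\to\infty$. Then $I(u_\eps)\to\infty$ by \eqref{eq:count}.
\end{proof}

\subsection{The maximal load for round cavities}

We finally turn to the problem of \cite[Sect.~7.2]{CH19}, in which the cavities are only prevented from shrinking. Let $\upsilon_1,\dots,\upsilon_n>0$ satisfy $\sum\upsilon_i\le V=|D|-|\Omega|$.

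\begin{mainthm}\label{th:free}
Let $\eps\to0$ along any sequence. Let $u_\eps$ minimize $\cE_\eps$, up to an error of at most $1$, among the $H^1$ maps that satisfy \eqref{eq:adm} and $|K_i(u)|\ge\upsilon_i+\pi\eps^2$ for all $i$. Then the cavities are asymptotically round if and only if $D$ contains disjoint open disks of areas $v_i\ge\upsilon_i$ with $\sum v_i=V$.
\end{mainthm}

\begin{proof}
By Lemma \ref{le:homeo}, the class of competitors is the union of the classes $\cA_\eps(v)$ over all $v$ with $v_i\ge\upsilon_i$ and $\sum v_i=V$. If one such $v$ admits a packing, Main Theorem \ref{th:energy} gives $\cE_\eps(u_\eps)\le VL+CL^{1/3}$. Apply \eqref{eq:lower} with the areas of $u_\eps$. Since $\Lambda\ge V$ and $\log(R/\eps)\ge L/2$, we obtain clusters $E^\eps$ with
\[
\cE_\eps(u_\eps)\ge V\log\frac R\eps+\frac L2\big(F(E^\eps)-V\big).
\]
Hence $F(E^\eps)\to V$, and (R2) gives roundness. The converse follows by passing to a convergent subsequence of the disks $B_i^\eps$.
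\end{proof}

\begin{cor}
Consider the setting \eqref{eq:radial}, with arbitrary cavitation sites.
\begin{enumerate}[(a)]
\item If $n\ge2$ equal areas are prescribed, the cavities of the minimizers are asymptotically round if and only if $\lambda\le(1-\sigma_n)^{-1/2}$.
\item If $n=2$ in Main Theorem \ref{th:free}, they are asymptotically round if and only if
\[
\lambda\le\varrho+\frac1{2\varrho},\qquad\text{where }\ \varrho:=\sqrt{\frac{\min\{\upsilon_1,\upsilon_2\}}{\pi R_0^2}} .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from \eqref{eq:equal} and Main Theorem \ref{th:shape}. For (b) we may assume that $R_0=1$. We need radii with $\pi r_i^2\ge\upsilon_i$, $r_1^2+r_2^2=\lambda^2-1$ and $r_1+r_2\le\lambda$. Under the first two constraints, $r_1+r_2$ is least when the smaller radius equals $\varrho$. The condition thus reads $\varrho+\sqrt{\lambda^2-1-\varrho^2}\le\lambda$, which is equivalent to $2\lambda\varrho\le1+2\varrho^2$.
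\end{proof}

\end{document}
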